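\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rest}{\restriction}
\newcommand{\p}{\mathcal{P}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\chang}{\twoheadrightarrow}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\ot}{ot}

\title{Sparse families without square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that if $\mu$ is a singular strong limit cardinal, then there are $\mu^+$ subsets of $\mu$ of size $\cf(\mu)$ such that no infinite set $B$ contains more than $|B|^+$ of them, even in an outer model. Within the ground model, the family is as sparse as possible at every cardinality. For a strong limit $\aleph_\omega$, this lowers the bound $\aleph_4$ of pcf theory to the optimal value $\aleph_2$. We give applications to Noetherian types and to generic large cardinals.
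\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a singular cardinal. Given a sequence $\la a_\alpha : \alpha<\mu^+\ra$ of subsets of $\mu$ of size $\cf(\mu)$ and a set $B\subseteq\mu$, write
$$S(B)=\{\alpha<\mu^+ : a_\alpha\subseteq B\}.$$
A standard use of Jensen's principle $\square_\mu$ is to build such a sequence in which any $\mu$ terms can be made disjoint by deleting a bounded piece from each \cite{cfm}. Then $|S(B)|\leq|B|$ for all infinite $B$ of size less than $\mu$, although $|S(\mu)|=\mu^+$. This is an incompactness property of $\mu^+$.

For regular $\kappa=\kappa^{<\kappa}$, Eskew \cite{eskew} showed that $\square_\kappa$ can be added by a cardinal-preserving $\kappa^+$-c.c.\ forcing, so that many generic large cardinal properties of $\kappa^+$ are compatible with square. At singular cardinals, generic large cardinals can defeat even the above consequence of square. Levinski, Magidor, and Shelah \cite{lms} proved the consistency of $(\aleph_{\omega+1},\aleph_\omega)\chang(\aleph_1,\aleph_0)$, which implies that among any $\aleph_{\omega+1}$ countable subsets of $\aleph_\omega$, uncountably many have countable union. We would like to know how much of the incompactness survives every such hypothesis.

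Counting gives $|S(B)|\leq|B|^{\cf(\mu)}$ when the $a_\alpha$ are distinct. The known bounds that do not depend on this power come from pcf theory. Shelah showed that a scale on $\aleph_\omega$ is good at almost all points of cofinality at least $\aleph_4$; see \cite{sharon-viale,shelah}. Kojman, Milovich, and Spadaro \cite{kms} used this to obtain a cofinal family in $[\aleph_\omega]^{\omega}$ that is \emph{$\aleph_4$-sparse}, meaning that each countable set contains fewer than $\aleph_4$ of its members. This leaves a gap between $\aleph_4$ and the consistent lower bound $\aleph_2$. The pcf argument limits the length of strongly increasing sequences of functions, and Larson and Lambie-Hanson \cite{llh} showed that ${}^\omega\omega$ can contain such a sequence of length $\omega_2$. So closing the gap calls for a different method.

We give one for strong limit cardinals. Following \cite{eskew-hayut}, write $(\mu^+,\mu)\chang_\tau(\nu^+,\nu)$ if every structure on $\mu^+$ in a countable language has an elementary substructure $Z\supseteq\tau$ with $|Z|=\nu^+$ and $|Z\cap\mu|=\nu$. The subscript is redundant when $\tau=\omega$.

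\begin{theorem}\label{mainthm}
Suppose $\mu$ is a singular strong limit cardinal of cofinality $\tau$. There is a sequence $\la a_\alpha:\alpha<\mu^+\ra$ in $[\mu]^\tau$ such that for every infinite cardinal $\nu$ and every $B\subseteq\mu$ of size $\nu$:
\begin{enumerate}[(1)]
\item $|S(B)|\leq\nu^+$.
\item If $\cf(\nu)\neq\cf(\mu)$, then $|S(B)|\leq\nu$.
\item If $\tau\leq\nu<\mu$ and $(\mu^+,\mu)\chang_\tau(\nu^+,\nu)$ fails, then $|S(B)|\leq\nu$.
\end{enumerate}
Moreover, the same sequence satisfies (1) and (2) in every outer model of $\mathrm{ZFC}$, with sizes and cofinalities computed there.
\end{theorem}

No sequence does better at any $\nu\in[\tau,\mu)$. Any $\nu$ terms fit inside a set of size $\nu$. If $(\mu^+,\mu)\chang_\tau(\nu^+,\nu)$ holds, then applying it to a structure that enumerates each $a_\alpha$ gives a set $Z\cap\mu$ of size $\nu$ containing $\nu^+$ terms.

The proof uses neither scales nor club guessing. We choose $a_\alpha$ so that it describes how the earlier terms are arranged. If $|S(B)|>|B|^+$, these descriptions decompose the initial segments of a successor cardinal into pieces of few isomorphism types. Lemma~\ref{types} shows that there is no such decomposition. Its proof borrows from Bachmann \cite{bachmann} the idea of nested fundamental sequences, which cannot be assigned to all countable limit ordinals.

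Sparse families were studied in \cite{kms} in order to compute Noetherian types. The \emph{Noetherian type} of a space is the least infinite cardinal $\kappa$ for which it has a base in which every member is contained in fewer than $\kappa$ members. Let $(2^\lambda)_\delta$ be the space of functions from $\lambda$ to $2$, with the topology generated by the sets $[p]=\{x:p\subseteq x\}$ for countable partial functions $p$. The Noetherian type of $(2^{\aleph_\omega})_\delta$ is at most $\aleph_4$ by \cite{kms}, and Soukup \cite{soukup} showed that it is $\aleph_2$ under GCH and $(\aleph_{\omega+1},\aleph_\omega)\chang(\aleph_1,\aleph_0)$.

\begin{corollary}\label{ntcor}
Let $\lambda$ be an infinite cardinal. Suppose that every singular $\mu\leq\lambda$ of countable cofinality is a strong limit with $2^\mu=\mu^+$.
\begin{enumerate}[(a)]
\item There is a cofinal $\aleph_2$-sparse family in $[\lambda]^{\leq\omega}$, and $(2^\lambda)_\delta$ has Noetherian type at most $\aleph_2$.
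\item For $\lambda=\aleph_\omega$, the Noetherian type is $\aleph_2$ if $(\aleph_{\omega+1},\aleph_\omega)\chang(\aleph_1,\aleph_0)$, and it is $\aleph_1$ otherwise.
\end{enumerate}
\end{corollary}

Theorem~\ref{mainthm} also shows that generic strong compactness passes from $\mu$ to $\mu^+$.

\begin{corollary}\label{glccor}
Suppose $\mu$ is a singular strong limit, $\nu$ is a cardinal with $\cf(\mu)\leq\nu<\mu$, and $\cf(\nu)\neq\cf(\mu)$.
\begin{enumerate}[(a)]
\item The directed sets $([\mu]^{\leq\nu},\subseteq)$ and $([\mu^+]^{\leq\nu},\subseteq)$ are Tukey equivalent.
\item Let $j:V\to M$ be a generic elementary embedding with $M$ transitive and $\crit(j)>\cf(\mu)$. If $j[\mu]$ is covered by a member of $j([\mu]^{\leq\nu})$, then $j[\mu^+]$ is covered by a member of $j([\mu^+]^{\leq\nu})$.
\item If $J$ is a fine, $\nu^+$-complete ideal on $[\mu]^{\leq\nu}$, then forcing with the $J$-positive sets adds an injection from $(\mu^+)^V$ into $\nu$.
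\end{enumerate}
\end{corollary}

Part (c) should be compared with the restrictions on $\mu^+$-c.c.\ collapses of $\mu$ found by Cummings \cite{cummings}. Here we assume no saturation, normality, or precipitousness.

We do not know whether the strong limit hypothesis can be removed from Theorem~\ref{mainthm}. Our argument also does not decide whether scales on $\aleph_\omega$ must be good at almost all points of cofinality $\aleph_2$.

\section{The sequence and its properties}

Fix a singular strong limit $\mu$, and let $\tau=\cf(\mu)$ and $\lambda=\mu^+$. Let $\la\mu_i:i<\tau\ra$ be an increasing sequence of cardinals with supremum $\mu$ and $\mu_0\geq\tau$. For each $\alpha<\lambda$, fix an injection $e_\alpha:\alpha+1\to\mu$ with $e_\alpha(\alpha)=0$. Since $\mu$ is a strong limit, there is a bijection $c:\mu\to H_\mu$.

The following function is needed only for clause (3). For each cardinal $\nu\in[\tau,\mu)$ such that $(\mu^+,\mu)\chang_\tau(\nu^+,\nu)$ fails, choose a counterexample $\mathfrak A_\nu$ with Skolem functions. Choose $F:\mu\times\lambda^{<\omega}\to\mu$ so that for each such $\nu$ and each term $t$ of $\mathfrak A_\nu$ with parameters from $\nu$, there is $\eta\in[\nu,\nu+\nu)$ such that $F(\eta,\vec\beta)=t(\vec\beta)$ whenever $t(\vec\beta)<\mu$. This is possible because the intervals $[\nu,\nu+\nu)$ are disjoint.

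We define functions $f_\alpha:\tau\to\mu$ by recursion on $\alpha<\lambda$. Given $\la f_\beta:\beta<\alpha\ra$, let $G_\alpha$ be the partial function from $\mu^{<\omega}$ to $\mu$ with exactly the following values:
\begin{enumerate}[(G1)]
\item $G_\alpha(0,e_\alpha(\beta),e_\alpha(\gamma))=e_\gamma(\beta)$, for $\beta\leq\gamma\leq\alpha$.
\item $G_\alpha(1,j,e_\alpha(\beta))=f_\beta(j)$, for $j<\tau$ and $\beta<\alpha$.
\item $G_\alpha(2,\eta,e_\alpha(\beta_1),\dots,e_\alpha(\beta_n))=F(\eta,\beta_1,\dots,\beta_n)$, for $\eta<\mu$, $n<\omega$, and $\beta_1,\dots,\beta_n\leq\alpha$.
\end{enumerate}
For $i<\tau$, let $E_{\alpha,i}$ be the equivalence relation on $\dom(G_\alpha)\cap\mu_i^{<\omega}$ given by $G_\alpha(s)=G_\alpha(t)$, and let $R_{\alpha,i}=G_\alpha\cap(\mu_i^{<\omega}\times\mu_i)$. Note that $E_{\alpha,i}$ records coincidences among values of any size below $\mu$. Both objects belong to $H_\mu$, so we may put
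$$f_\alpha(i)=c^{-1}(\la E_{\alpha,i},R_{\alpha,i}\ra),\qquad a_\alpha=\tau\cup\ran(f_\alpha).$$

For the rest of this section we work in an arbitrary outer model of ZFC, possibly the ground model itself. The objects above stay fixed, although $\tau$, $\mu$, and $\lambda$ may no longer be cardinals. Let $\sigma=\cf(\mu)=\cf(\tau)$, and fix a cofinal $I\subseteq\tau$ of ordertype $\sigma$. Fix a large regular $\chi$. Call $M\prec H_\chi$ \emph{adequate} if $c,\la\mu_i:i<\tau\ra\in M$ and $I\subseteq M$. For adequate $M$, let
$$S_M=\{\alpha<\lambda: f_\alpha(i)\in M\text{ for all }i\in I\}.$$
Thus $S(B)\subseteq S_M$ whenever $B\subseteq M$.

\begin{lemma}\label{reading}
Let $M$ be adequate.
\begin{enumerate}[(a)]
\item If $f_\alpha(i)\in M$ for cofinally many $i\in I$, then $\alpha\in S_M$.
\item Suppose $\alpha\in S_M$, $i\in I$, and $s\in\dom(G_\alpha)\cap\mu_i^{<\omega}$. Then $G_\alpha(s)\in M$ if and only if the $E_{\alpha,i}$-class of $s$ meets $M$.
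\end{enumerate}
\end{lemma}

\begin{proof}
For $i<j$, the pair $\la E_{\alpha,i},R_{\alpha,i}\ra$ is definable from $\la E_{\alpha,j},R_{\alpha,j}\ra$ and $\mu_i$. This gives (a).

For (b), choose $j\geq i$ in $I$ with $G_\alpha(s)<\mu_j$. Then $R_{\alpha,j}\in M$, and the $E_{\alpha,i}$-class of $s$ is
$$\{t\in\mu_i^{<\omega}:\la t,G_\alpha(s)\ra\in R_{\alpha,j}\}.$$
If some $t$ in this set belongs to $M$, then so does $G_\alpha(s)=R_{\alpha,j}(t)$. Conversely, if $G_\alpha(s)\in M$, then the set is a nonempty element of $M$, and so it meets $M$.
\end{proof}

For adequate $M$, $\alpha\in S_M$, and $i\in I$, let
$$D^M_{\alpha,i}=\{\beta\in S_M:\beta\leq\alpha\text{ and }e_\alpha(\beta)<\mu_i\}.$$
The point of the recursion is that the single ordinal $f_\alpha(i)$ determines the shape of this set.

\begin{lemma}\label{iso}
Suppose $M$ is adequate, $\alpha,\alpha'\in S_M$, $i\in I$, and $f_\alpha(i)=f_{\alpha'}(i)$. Then $e_\alpha[D^M_{\alpha,i}]=e_{\alpha'}[D^M_{\alpha',i}]$, and $\pi=e_{\alpha'}^{-1}\circ e_\alpha$ is an order-isomorphism from $D^M_{\alpha,i}$ onto $D^M_{\alpha',i}$. Furthermore, for all adequate $N\supseteq M$ and all $\beta<\gamma$ in $D^M_{\alpha,i}$,
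$$e_\gamma(\beta)\in N\iff e_{\pi(\gamma)}(\pi(\beta))\in N.$$
\end{lemma}

\begin{proof}
Let $E=E_{\alpha,i}=E_{\alpha',i}$. By (G1), a triple $\la0,x,y\ra$ is in the field of $E$ exactly when $x,y\in\ran(e_\alpha)\cap\mu_i$ and $e_\alpha^{-1}(x)\leq e_\alpha^{-1}(y)$. The same holds for $\alpha'$. Hence $\pi$ is an order-isomorphism from $e_\alpha^{-1}[\mu_i]$ onto $e_{\alpha'}^{-1}[\mu_i]$, and $\pi(\alpha)=\alpha'$.

Suppose $\beta<\alpha$ and $e_\alpha(\beta)<\mu_i$. By (G2) and Lemma~\ref{reading}(b), $\beta\in S_M$ if and only if the $E$-class of $\la1,j,e_\alpha(\beta)\ra$ meets $M$ for every $j\in I$. Here we use that $\tau\leq\mu_i$. The same condition is equivalent to $\pi(\beta)\in S_M$, which proves the first assertion.

Finally, $\alpha,\alpha'\in S_N$. By (G1) and Lemma~\ref{reading}(b), each side of the displayed equivalence says that the $E$-class of $\la0,e_\alpha(\beta),e_\alpha(\gamma)\ra$ meets $N$.
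\end{proof}

\begin{lemma}\label{positions}
Suppose $M$ is adequate, $\kappa\geq|M|$ is a cardinal, and $X$ is an initial segment of $S_M$ of ordertype $\kappa^+$. Then the set $Q(X)=\{e_\alpha(\beta):\alpha,\beta\in X,\ \beta\leq\alpha\}$ has size at most $\kappa$.
\end{lemma}

\begin{proof}
$Q(X)$ is the union of the sets $e_\alpha[D^M_{\alpha,i}]$ for $\alpha\in X$ and $i\in I$. Each has size at most $\kappa$, and by Lemma~\ref{iso}, each is determined by the pair $\la i,f_\alpha(i)\ra\in M$.
\end{proof}

We now isolate the combinatorial part of the argument. Let $\kappa$ be a regular uncountable cardinal with $|I|<\kappa$. Suppose $\rho:[\kappa^+]^2\to\kappa$ and $d:[\kappa^+]^2\to I$, with arguments written in increasing order. For $\alpha<\kappa^+$ and $i\in I$, let
$$A_{\alpha,i}=\{\beta<\alpha:d(\beta,\alpha)\leq i\}\cup\{\alpha\}.$$
These sets increase with $i$, and their union is $\alpha+1$. Let $\pi_{\alpha,i}:\theta+1\to A_{\alpha,i}$ be the increasing enumeration. The \emph{type} of $A_{\alpha,i}$ is the triple $T_{\alpha,i}=\la\theta,\bar\rho,\bar d\ra$, where for $x<y\leq\theta$,
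$$\bar\rho(x,y)=\rho(\pi_{\alpha,i}(x),\pi_{\alpha,i}(y)),\qquad \bar d(x)=d(\pi_{\alpha,i}(x),\alpha).$$

\begin{lemma}\label{types}
Suppose $|\{\beta<\alpha:\rho(\beta,\alpha)=\zeta\}|<\kappa$ for all $\alpha<\kappa^+$ and $\zeta<\kappa$. Then there are at least $\kappa$ distinct types $T_{\alpha,i}$.
\end{lemma}

\begin{proof}
Suppose there are fewer than $\kappa$ types. Fix a large regular $\Theta$. Call $K\prec H_\Theta$ \emph{suitable} if $|K|<\kappa$, $K\cap\kappa\in\kappa$, and $K$ has as elements $\kappa$, all members of $I$, and all the types. We call $K\cap\kappa$ the \emph{height} of $K$. By our assumption, the heights of suitable models are unbounded in $\kappa$.

\begin{claim}\label{trans}
Let $K$ be suitable of height $\xi$.
\begin{enumerate}[(a)]
\item If $\beta=\pi_{\alpha,i}(x)<\alpha$, then $x\in K$ if and only if $\rho(\beta,\alpha)<\xi$.
\item If $\beta<\gamma<\alpha$ and $\rho(\beta,\gamma),\rho(\gamma,\alpha)<\xi$, then $\rho(\beta,\alpha)<\xi$.
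\end{enumerate}
\end{claim}

\begin{proof}
Let $\la\theta,\bar\rho,\bar d\ra$ be a type, and let $x<y\leq\theta$ with $y\in K$. If $x\in K$, then $\bar\rho(x,y)<\xi$. Conversely, if $\bar\rho(x,y)=\zeta<\xi$, then $\{x'<y:\bar\rho(x',y)=\zeta\}$ is an element of $K$ of size less than $\kappa$. It is therefore a subset of $K$, and $x\in K$. Taking $y=\theta$ gives (a).

For (b), choose $i$ with $\beta,\gamma\in A_{\alpha,i}$, say $\beta=\pi_{\alpha,i}(x)$ and $\gamma=\pi_{\alpha,i}(y)$. Then $y\in K$ by (a), so $x\in K$ by the previous paragraph, and $\rho(\beta,\alpha)<\xi$ by (a).
\end{proof}

Fix a suitable $K_0$, of height $\xi_0$. Write $\beta\lhd\alpha$ when $\beta<\alpha$ and $\rho(\beta,\alpha)<\xi_0$. Since $\kappa$ is regular,
$$h(\alpha)=\ot\{\beta:\beta\lhd\alpha\}<\kappa\quad\text{for all }\alpha<\kappa^+.$$

\begin{claim}\label{cofinal}
Suppose $\alpha<\kappa^+$ is a successor or a limit of cofinality less than $\kappa$. Then for each $\beta<\alpha$, there is $\gamma\in[\beta,\alpha)$ with $\gamma\lhd\alpha$.
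\end{claim}

\begin{proof}
Let $i=d(\beta,\alpha)$ and $\gamma=\sup(A_{\alpha,i}\cap\alpha)\geq\beta$. If $\gamma<\alpha$, choose $j\geq i$ in $I$ with $\gamma\in A_{\alpha,j}$. In the type $T_{\alpha,j}$, the ordinal $\pi_{\alpha,j}^{-1}(\gamma)$ is the least upper bound of $\{x:\bar d(x)\leq i\}$. It therefore belongs to $K_0$, and $\gamma\lhd\alpha$ by Claim~\ref{trans}(a).

If $\gamma=\alpha$, then $\theta=\ot(A_{\alpha,i}\cap\alpha)$ is a limit ordinal in $K_0$ of cofinality less than $\kappa$. Hence $K_0\cap\theta$ is cofinal in $\theta$. Its image under $\pi_{\alpha,i}$ is a cofinal subset of $\alpha$ consisting of $\lhd$-predecessors of $\alpha$.
\end{proof}

Say that $\alpha$ is \emph{nested} if $\beta\lhd\alpha$ and $\beta<\gamma<\alpha$ always imply $\beta\lhd\gamma$.

\begin{claim}\label{chain}
Suppose $\delta\leq\kappa^+$, $\cf(\delta)\geq\kappa$, and every ordinal below $\delta$ is nested. Then the set
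$$L_\delta=\{\beta<\delta:\beta\lhd\gamma\text{ for all }\gamma\in(\beta,\delta)\}$$
is cofinal in $\delta$.
\end{claim}

\begin{proof}
Otherwise there is $\gamma_0<\delta$ such that for each $\beta\in[\gamma_0,\delta)$, we can choose $g(\beta)\in(\beta,\delta)$ for which $\beta\lhd g(\beta)$ fails. Given $\gamma_n$, choose $\gamma_{n+1}\in(\gamma_n,\delta)$ above $g(\beta)$ for every $\beta\geq\gamma_0$ with $\beta\lhd\gamma_n$. This is possible since there are fewer than $\kappa$ such $\beta$. Let $\gamma=\sup_n\gamma_n<\delta$.

By Claim~\ref{cofinal}, there is $\beta\geq\gamma_0$ with $\beta\lhd\gamma$. Take $n$ with $\beta<\gamma_n$. As $\gamma$ is nested, $\beta\lhd\gamma_n$, and so $g(\beta)<\gamma_{n+1}<\gamma$. Using again that $\gamma$ is nested, we get $\beta\lhd g(\beta)$, a contradiction.
\end{proof}

If every ordinal below $\kappa^+$ were nested, then $L_{\kappa^+}$ would be cofinal in $\kappa^+$, and some ordinal would have $\kappa$ many $\lhd$-predecessors. So there is a least ordinal $\alpha^*<\kappa^+$ that is not nested.

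\begin{claim}\label{bounded}
For each $\beta<\alpha^*$, the set $\{\rho(\beta,\gamma):\beta<\gamma<\alpha^*\}$ is bounded in $\kappa$.
\end{claim}

\begin{proof}
Let $K$ be suitable of height $\xi>\max\{\xi_0,h(\beta)\}$. We show that $\xi$ is a bound. Otherwise, let $\gamma\in(\beta,\alpha^*)$ be least with $\rho(\beta,\gamma)\geq\xi$. By minimality and Claim~\ref{trans}(b),
\begin{equation}\tag{$*$}
\rho(\beta',\gamma)\geq\xi\quad\text{for all }\beta'\in[\beta,\gamma).
\end{equation}
Claim~\ref{cofinal} now implies that $\cf(\gamma)=\kappa$, so $L_\gamma$ is cofinal in $\gamma$ by Claim~\ref{chain}. Since $|I|<\kappa$, there is $i\in I$ such that $L_\gamma\cap A_{\gamma,i}$ is cofinal in $\gamma$.

Let $T_{\gamma,i}=\la\theta,\bar\rho,\bar d\ra$. By the choice of $i$, there is an increasing sequence $\la x_\zeta:\zeta<\kappa\ra$, cofinal in $\theta$, such that $\bar\rho(x_\zeta,x_{\zeta'})<\xi_0$ for all $\zeta<\zeta'<\kappa$. Since $T_{\gamma,i}$, $\xi_0$, and $\kappa$ are in $K$, we may take this sequence in $K$. Let $\beta_\zeta=\pi_{\gamma,i}(x_\zeta)$. These ordinals are cofinal in $\gamma$, so fix $\zeta'$ with $\beta_{\zeta'}>\beta$.

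If $\zeta<\xi$, then $x_\zeta\in K$. Thus $\rho(\beta_\zeta,\gamma)<\xi$, and $(*)$ gives $\beta_\zeta<\beta$. Since $\beta_\zeta\lhd\beta_{\zeta'}$ and $\beta_{\zeta'}$ is nested, $\beta_\zeta\lhd\beta$. It follows that $h(\beta)\geq\xi$, contrary to the choice of $K$.
\end{proof}

Since $\alpha^*$ is not nested, there are $\beta<\gamma<\alpha^*$ with $\beta\lhd\alpha^*$ and $\rho(\beta,\gamma)\geq\xi_0$. Choose $i$ with $\beta,\gamma\in A_{\alpha^*,i}$. Let $T_{\alpha^*,i}=\la\theta,\bar\rho,\bar d\ra$ and $x=\pi_{\alpha^*,i}^{-1}(\beta)$. Then $x\in K_0$ by Claim~\ref{trans}(a), so the ordinal
$$\sup\{\bar\rho(x,y):x<y<\theta\}$$
belongs to $K_0$. It is less than $\kappa$ by Claim~\ref{bounded}, and hence less than $\xi_0$. But it is at least $\rho(\beta,\gamma)\geq\xi_0$. This contradiction proves Lemma~\ref{types}.
\end{proof}

\begin{prop}\label{size}
If $M$ is adequate, then $|S_M|\leq|M|^+$.
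\end{prop}

\begin{proof}
Let $\kappa=|M|^+$, and suppose that $S_M$ has an initial segment $X$ of ordertype $\kappa^+$. By Lemma~\ref{positions}, there is a $\subseteq$-increasing sequence $\la M_\xi:\xi<\kappa\ra$ of adequate models of size less than $\kappa$, with $M_0=M$, whose union contains $Q(X)$. For $\beta<\alpha$ in $X$, define
$$\rho(\beta,\alpha)=\min\{\xi:e_\alpha(\beta)\in M_\xi\},\qquad d(\beta,\alpha)=\min\{i\in I:e_\alpha(\beta)<\mu_i\}.$$
Identify $X$ with $\kappa^+$ through its increasing enumeration. Since each $e_\alpha$ is injective, $\rho$ satisfies the hypothesis of Lemma~\ref{types}. Also $A_{\alpha,i}=D^M_{\alpha,i}$.

Suppose $\alpha,\alpha'\in X$, $i\in I$, and $f_\alpha(i)=f_{\alpha'}(i)$. Applying Lemma~\ref{iso} with each $M_\xi$ as $N$, we see that the order-isomorphism $\pi:A_{\alpha,i}\to A_{\alpha',i}$ preserves $\rho$. Since $e_\alpha(\beta)=e_{\alpha'}(\pi(\beta))$, we also have $d(\beta,\alpha)=d(\pi(\beta),\alpha')$. Hence $T_{\alpha,i}=T_{\alpha',i}$. So there are at most $|M|<\kappa$ types, contradicting Lemma~\ref{types}.
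\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Let $B\subseteq\mu$ have infinite size $\nu$. We may assume $S(B)\neq\emptyset$, so $\tau\subseteq B$ and $\sigma\leq\nu$. Let $M\supseteq B$ be adequate of size $\nu$. Then $S(B)\subseteq S_M$, and (1) follows from Proposition~\ref{size}.

For (2), suppose $\cf(\nu)\neq\sigma$. Then $\sigma<\nu$, so there is a $\subseteq$-increasing sequence $\la M_\xi:\xi<\cf(\nu)\ra$ of adequate models of size less than $\nu$ whose union contains $B$. Let $\alpha\in S(B)$, and consider the map sending $i\in I$ to the least $\xi$ with $f_\alpha(i)\in M_\xi$. It is bounded if $\sigma<\cf(\nu)$, and it is constant on a cofinal subset of $I$ if $\sigma>\cf(\nu)$. In either case, Lemma~\ref{reading}(a) gives $\alpha\in S_{M_\xi}$ for some $\xi$. Each $S_{M_\xi}$ has size at most $|M_\xi|^+\leq\nu$, so $|S(B)|\leq\nu$.

For (3), we work in the ground model. Suppose $\mathfrak A_\nu$ is defined and $|S(B)|>\nu$. Let $X$ consist of the first $\nu^+$ elements of $S_M$. By Lemma~\ref{positions}, there is an adequate $N$ of size $\nu$ with $M\cup Q(X)\cup(\nu+\nu)\subseteq N$. Given $\eta<\nu+\nu$ and $\beta_1,\dots,\beta_n\in X$, choose $\alpha\in X$ above all the $\beta_k$. Then $\la2,\eta,e_\alpha(\beta_1),\dots,e_\alpha(\beta_n)\ra\in N$, so $F(\eta,\beta_1,\dots,\beta_n)\in N$ by (G3) and Lemma~\ref{reading}(b).

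Let $Z$ be the Skolem hull of $X\cup\nu$ in $\mathfrak A_\nu$. By the choice of $F$, we have $Z\cap\mu\subseteq N$. Thus $\tau\subseteq Z$, $|Z|=\nu^+$, and $|Z\cap\mu|=\nu$, contrary to the choice of $\mathfrak A_\nu$.
\end{proof}

\section{Consequences for Noetherian types and generic large cardinals}

We begin with Corollary~\ref{ntcor}, building the cofinal family by induction on the cardinal $\lambda$. For $\lambda=\omega$, take $\{\omega\}$. If $\cf(\lambda)>\omega$, the induction hypothesis gives a cofinal $\aleph_2$-sparse family $\calF_\alpha\subseteq[\alpha]^{\leq\omega}$ for each infinite ordinal $\alpha<\lambda$. Let
$$\calF=\{a\cup\{\alpha\}:\omega\leq\alpha<\lambda,\ a\in\calF_\alpha\}.$$
This is cofinal. A countable set contains only countably many $\alpha$, and for each of them at most $\aleph_1$ members of $\calF_\alpha$, so $\calF$ is $\aleph_2$-sparse. If $\cf(\lambda)=\omega<\lambda$, enumerate $[\lambda]^{\leq\omega}$ as $\la b_\alpha:\alpha<\lambda^+\ra$ and let $\calF=\{a_\alpha\cup b_\alpha:\alpha<\lambda^+\}$, where the $a_\alpha$ come from Theorem~\ref{mainthm}. This is cofinal, and it is $\aleph_2$-sparse by clause (1).

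The sets $[p]$ with $\dom(p)\in\calF$ form a base for $(2^\lambda)_\delta$. The members of this base containing a given $[p]$ are the sets $[p\rest a]$ with $a\in\calF$ and $a\subseteq\dom(p)$. There are at most $\aleph_1$ of them, which proves (a).

Now let $\lambda=\aleph_\omega$, and let $\mathcal B$ be any base. Let $z$ be the constant function $0$. For each $U\in\mathcal B$ with $z\in U$, choose a countable $b_U$ with $[z\rest b_U]\subseteq U$. The sets $b_U$ are cofinal in $[\aleph_\omega]^{\leq\omega}$, so there are at least $\aleph_{\omega+1}$ such $U$. If $B$ is countable, then any nonempty member of $\mathcal B$ inside $[z\rest B]$ is contained in every $U$ with $b_U\subseteq B$. We can always choose $B$ so that there are infinitely many such $U$. If $(\aleph_{\omega+1},\aleph_\omega)\chang(\aleph_1,\aleph_0)$, we can choose it so that there are uncountably many, as in \cite{soukup}. So the Noetherian type is at least $\aleph_1$, and it equals $\aleph_2$ if this Chang Conjecture holds. If it fails, then by clause (3), each countable set contains only countably many members of $\calF$, and the base above witnesses that the type is $\aleph_1$. This proves (b).

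Finally, we prove Corollary~\ref{glccor}. By clause (2) of Theorem~\ref{mainthm}, $B\mapsto S(B)$ is a monotone map from $[\mu]^{\leq\nu}$ to $[\mu^+]^{\leq\nu}$. Its range is cofinal, since $Y\subseteq S(\bigcup_{\alpha\in Y}a_\alpha)$. In the other direction, $Y\mapsto Y\cap\mu$ is monotone and onto. This proves (a).

For (b), suppose $j[\mu]\subseteq B\in j([\mu]^{\leq\nu})$. As $\crit(j)>\cf(\mu)$, we have $j(a_\alpha)=j[a_\alpha]\subseteq B$ for every $\alpha<\mu^+$. Therefore $j[\mu^+]\subseteq j(S)(B)\in j([\mu^+]^{\leq\nu})$.

For (c), choose an injection $g_B:S(B)\to\nu$ for each $B\in[\mu]^{\leq\nu}$. For $\alpha<\mu^+$ and $\zeta<\nu$, let
$$Y_{\alpha,\zeta}=\{B\in[\mu]^{\leq\nu}:\alpha\in S(B)\text{ and }g_B(\alpha)=\zeta\}.$$
Since $J$ is fine and $\nu^+$-complete, the set $\bigcup_{\zeta<\nu}Y_{\alpha,\zeta}=\{B:a_\alpha\subseteq B\}$ is in the dual filter. By $\nu^+$-completeness again, every $J$-positive set has $J$-positive intersection with some $Y_{\alpha,\zeta}$. So for each $\alpha$, the generic filter contains $Y_{\alpha,\zeta(\alpha)}$ for some $\zeta(\alpha)<\nu$. Since $Y_{\alpha,\zeta}\cap Y_{\beta,\zeta}=\emptyset$ for $\alpha\neq\beta$, the map $\alpha\mapsto\zeta(\alpha)$ is injective.

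\begin{thebibliography}{99}

\bibitem{bachmann}
H.~Bachmann, \emph{Die Normalfunktionen und das Problem der ausgezeichneten Folgen von Ordnungszahlen}, Vierteljschr. Naturforsch. Ges. Z\"urich \textbf{95} (1950), 115--147.

\bibitem{cummings}
J.~Cummings, \emph{Collapsing successors of singulars}, Proc. Amer. Math. Soc. \textbf{125} (1997), 2703--2709.

\bibitem{cfm}
J.~Cummings, M.~Foreman, and M.~Magidor, \emph{Squares, scales and stationary reflection}, J. Math. Log. \textbf{1} (2001), 35--98.

\bibitem{eskew}
M.~Eskew, \emph{Forcing square with small conditions}, arXiv preprint, 2026.

\bibitem{eskew-hayut}
M.~Eskew and Y.~Hayut, \emph{Global Chang's Conjecture and singular cardinals}, Eur. J. Math. \textbf{7} (2021), 435--463.

\bibitem{kms}
M.~Kojman, D.~Milovich, and S.~Spadaro, \emph{Noetherian type in topological products}, Israel J. Math. \textbf{202} (2014), 195--225.

\bibitem{llh}
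P.~B. Larson and C.~Lambie-Hanson, \emph{Strongly increasing sequences}, arXiv:2503.06758.

\bibitem{lms}
J.-P. Levinski, M.~Magidor, and S.~Shelah, \emph{Chang's conjecture for $\aleph_\omega$}, Israel J. Math. \textbf{69} (1990), 161--172.

\bibitem{sharon-viale}
A.~Sharon and M.~Viale, \emph{Some consequences of reflection on the approachability property}, Trans. Amer. Math. Soc. \textbf{362} (2010), 4201--4212.

\bibitem{shelah}
S.~Shelah, \emph{Non-reflection of the bad set for $\check I_\theta[\lambda]$ and pcf}, Acta Math. Hungar. \textbf{141} (2013), 11--35.

\bibitem{soukup}
L.~Soukup, \emph{A note on Noetherian type of spaces}, arXiv preprint, 2010.

\end{thebibliography}

\end{document}
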